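\documentclass[reqno,a4paper,twoside]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\setenumerate{itemsep=0.7ex, topsep=1.0ex, label=\textnormal{\arabic*)}}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ide}{id}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\ot}{\otimes}
\newcommand{\dpu}{\mathbin{:}}
\newcommand{\N}{\mathbb{N}_0}
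\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Universal Hopf $q$-braces]{Universal Hopf $q$-braces of non-degenerate solutions of the braid equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-degenerate set-theoretic type solution of the braid equation, on an arbitrary coalgebra $X$, extends uniquely to a weak braiding operator on the free Hopf algebra generated by $X$, and induces a braiding operator on its structure Hopf algebra. These are its universal Hopf $q$-brace and its universal Hopf skew-brace. Guccione, Guccione and Valqui had constructed universal objects under an infinite list of conditions, called very strong regularity. We show that this list is equivalent to non-degeneracy, and that the antipode of a Hopf skew-brace is always bijective. We also prove that the universal objects exist for all finite dimensional solutions, degenerate or not, and we give an infinite dimensional regular $q$-cycle coalgebra for which they do not exist.
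\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The study of the maps $s\colon Y\times Y\to Y\times Y$ that satisfy the braid equation $s_{12}s_{23}s_{12}=s_{23}s_{12}s_{23}$ was proposed by Drinfeld in~\cite{D}. Since the work of Etingof, Schedler and Soloviev~\cite{ESS}, Lu, Yan and Zhu~\cite{LYZ} and Soloviev~\cite{So}, its main tool has been the structure group, which is generated by $Y$ with the relations $xy=x'y'$, where $(x',y')=s(x,y)$. By \cite[Theorem~4]{LYZ}, if $s$ is bijective and non-degenerate, then this group carries a braiding operator, and it is universal among the groups with a braiding operator that receive a morphism from $(Y,s)$. This theorem is the link between solutions and the braces and skew-braces of \cite{R2,GV}.

The set $Y$ can be replaced by a coalgebra $X$, and $s$ by a coalgebra endomorphism of $X\ot X$. For cocommutative $X$, the theorem of Lu, Yan and Zhu was extended to this setting by Guccione, Guccione and Vendramin~\cite{GGVe} (see also~\cite{AGV}). Arbitrary coalgebras were considered by Guccione, Guccione and Valqui in~\cite{GGV}. They identified left non-degenerate solutions with $q$-cycle coalgebras, weak braiding operators with Hopf $q$-braces, and braiding operators with Hopf skew-braces, which are in turn the Yetter--Drinfeld braces of Ferri and Sciandra~\cite{FS}. Their version of the universal construction (\cite[Theorem~8.7 and Remark~8.8]{GGV}) says that a \emph{very strongly regular} $q$-cycle coalgebra has a universal Hopf $q$-brace with bijective antipode and a universal Hopf skew-brace with bijective antipode. The hypothesis asks for several families of operations indexed by $\Z$, which play the role of the actions of the powers of the antipode, and for four infinite families of identities between them. The universal objects are obtained as quotients by implicitly defined ideals, and it is not determined whether they contain $X$.

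In this paper we prove the theorem for arbitrary coalgebras assuming only non-degeneracy, and we identify the universal objects. Let $s$ be a non-degenerate solution on $X$. Our main result (Theorem~\ref{principal}) is that $s$ extends uniquely to a weak braiding operator on Takeuchi's free Hopf algebra over $X$, and that this is universal among \emph{all} Hopf $q$-braces. The same holds for the free Hopf algebra with bijective antipode, among Hopf $q$-braces with bijective antipode. So the object constructed in~\cite{GGV} is a free Hopf algebra, and $X$ embeds in it. The universal Hopf skew-brace is the exact analogue of the structure group: it is generated by $X$ and $S(X)$, subject to the quadratic relations given by $s$ and to the antipode relations (Theorem~\ref{estructura}). It contains $X$ if $s$ is involutive. It follows that very strong regularity is equivalent to non-degeneracy (Theorem~\ref{equivalencias}), and that it holds for every finite dimensional regular $q$-cycle coalgebra. We also prove that every Hopf skew-brace has bijective antipode (Corollary~\ref{antipoda}), which removes a hypothesis from the equivalences in \cite[Section~6]{GGV}.

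Then we ask whether non-degeneracy can be dropped too. The answer is yes in finite dimension, where every solution has a universal Hopf $q$-brace and a universal Hopf skew-brace (Theorem~\ref{finito}). It is no in general: over any field with more than two elements there is an involutive regular $q$-cycle coalgebra that has neither (Theorem~\ref{contraejemplo}). We do not characterize the infinite dimensional degenerate solutions for which the universal objects exist.

The proofs rest on two ideas. The first one is that $X$ already carries a substitute for the square of the antipode, namely the coalgebra automorphism $\theta=UV^{-1}$, where $U(x)=x_{(1)}\cdot x_{(2)}$ and $V(x)=x_{(2)}\dpu x_{(1)}$. For sets, $U$ and $V$ are the squaring maps of Rump~\cite{R1,R3}. Their bijectivity was proved for finite regular $q$-cycle sets by Castelli, Catino and Stefanelli \cite[Theorem~5]{CCS}, and for all non-degenerate set-theoretic solutions by Jedli\v{c}ka and Pilitowska~\cite{JP}, who deduced that such solutions are bijective. The corresponding steps of Section~\ref{sec:diagonal} are coalgebra versions of these results. The role of $\theta$ is similar to that of the Drinfeld element in the coquasitriangular Hopf algebra of a closable $R$-matrix (see~\cite{H}). The second idea is that the map from the tensor algebra of $X$ to the free Hopf algebra is an epimorphism of algebras. This well known fact lets us propagate identities from $X$, one variable at a time. The device of making $s$ cross formal inverses of the generators goes back to~\cite{LYZ}, and is also used in \cite{GGVe,GGV}.

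\smallskip

\noindent{\bf Precedence of operations}\enspace The actions ${}^xy$ and $x^y$ are performed first, then products, then the operations $\cdot$, $\dpu$ and $*$, and finally tensor products.

\section{Preliminaries}

We fix a field $k$. All maps between vector spaces are linear, $M^n$ is the $n$-th tensor power of $M$, the letter $\tau$ denotes the flip, and a space also stands for its identity map. We write $\Delta(x)=x_{(1)}\ot x_{(2)}$, and we let $\mu$ denote the multiplication of an algebra. A map $f$ from a coalgebra $C$ to an algebra $E$ is called \emph{invertible} if it has an inverse $\bar f$ in the convolution algebra $\Hom(C,E)$. For invertibility under composition we always say \emph{bijective}.

\subsection{Crossings}

\begin{definition}
A \emph{crossing} is a coalgebra morphism $t\colon C\ot D\to D\ot C$. We set ${}^xy\coloneqq (D\ot\epsilon)t(x\ot y)$ and $x^y\coloneqq(\epsilon\ot C)t(x\ot y)$. The \emph{left action} $\lambda\colon C\to\End(D)$ and the \emph{right action} $\rho\colon D\to\End(C)^{\op}$ of $t$ are given by $\lambda(x)(y)\coloneqq{}^xy$ and $\rho(y)(x)\coloneqq x^y$. The crossing is \emph{left non-degenerate} if $\rho$ is invertible, \emph{right non-degenerate} if $\lambda$ is invertible, and \emph{non-degenerate} if both are.
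\end{definition}

The maps $x\ot y\mapsto{}^xy$ and $x\ot y\mapsto x^y$ are coalgebra morphisms, and
\begin{equation}\label{cruce}
t(x\ot y)={}^{x_{(1)}}y_{(1)}\ot{x_{(2)}}^{y_{(2)}}={}^{x_{(2)}}y_{(2)}\ot{x_{(1)}}^{y_{(1)}}.
\end{equation}
Conversely, any two coalgebra morphisms that satisfy the second equality define a crossing. Left non-degeneracy is equivalent to the bijectivity of $G_t(x\ot y)\coloneqq x^{y_{(1)}}\ot y_{(2)}$. For $C=D$ these are the notions of \cite[Definition~1.4, Remarks~1.9 and~1.11]{GGV}.

\begin{notation}
If $t$ is left non-degenerate, we set $x\cdot y\coloneqq\bar\rho(y)(x)$ and $y\dpu x\coloneqq{}^{x\cdot y_{(1)}}y_{(2)}$, and we define $\delta\colon C\to\End(D)$ by $\delta(x)(y)\coloneqq y\dpu x$. Thus
\begin{equation}\label{inversa}
(x\cdot y_{(1)})^{y_{(2)}}=x^{y_{(1)}}\cdot y_{(2)}=\epsilon(y)x\qquad\text{and}\qquad{}^xy=y_{(2)}\dpu x^{y_{(1)}}.
\end{equation}
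If $t$ is right non-degenerate, we set $y*x\coloneqq\bar\lambda(x)(y)$.
\end{notation}

\begin{remark}\label{espejo}
Let $\tilde t$ be the map $t$, considered as a crossing of $C^{\cop}$ and $D^{\cop}$. The \emph{mirror image} of $t$ is the crossing $t'\coloneqq\tau\tilde t\tau$ of $D^{\cop}$ and $C^{\cop}$. Passing to $t'$ interchanges the two actions, the two non-degeneracy conditions, and the operations $\cdot$ and $*$. Every statement below has a mirror image, in which the order of all tensor factors, products and coproducts is reversed.
\end{remark}

The first part of the following lemma is proved in \cite[Sections~1 and~2]{GGV} for $C=D$.

\begin{lemma}\label{basico}
Let $t\colon C\ot D\to D\ot C$ be a left non-degenerate crossing. Then $\epsilon(x\cdot y)=\epsilon(y\dpu x)=\epsilon(x)\epsilon(y)$,
\begin{gather}
\Delta(x\cdot y)=x_{(1)}\cdot y_{(2)}\ot x_{(2)}\cdot y_{(1)},\qquad\Delta(y\dpu x)=y_{(1)}\dpu x_{(2)}\ot y_{(2)}\dpu x_{(1)},\label{coprod}\\
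t(x\cdot y_{(1)}\ot y_{(2)})=y\dpu x_{(2)}\ot x_{(1)},\label{lateral}\\
y_{(1)}\dpu x_{(2)}\ot x_{(1)}\cdot y_{(2)}=y_{(2)}\dpu x_{(1)}\ot x_{(2)}\cdot y_{(1)}.\label{intercambio}
\end{gather}
Hence both sides of~\eqref{intercambio} define a crossing $t^\flat\colon C\ot D^{\cop}\to D^{\cop}\ot C$, with left action $\delta$ and right action $\bar\rho$. Moreover,
\begin{align}
(D\ot t^\flat)(t\ot D)(x\ot y_{(1)}\ot y_{(2)})&=\Delta({}^{x_{(1)}}y)\ot x_{(2)},\label{M1}\\
(D\ot t)(t^\flat\ot D)(x\ot y_{(1)}\ot y_{(2)})&=\Delta(y\dpu x_{(2)})\ot x_{(1)}.\label{M2}
\end{align}
\end{lemma}

\begin{proof}
The assertion about counits follows from~\eqref{inversa}. Both sides of the first equality in~\eqref{coprod} take the value $\epsilon(y)\Delta(x)$ at $G_t(x\ot y)$, so they agree. Using it and the two expressions in~\eqref{cruce}, we get
\[
t(x\cdot y_{(1)}\ot y_{(2)})=y\dpu x_{(2)}\ot x_{(1)}=y_{(2)}\dpu x_{(1)}\ot(x_{(2)}\cdot y_{(1)})^{y_{(3)}}.
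\]
This gives~\eqref{lateral} and, by~\eqref{inversa}, also~\eqref{intercambio}. Then
\[
\Delta(y\dpu x)=y_{(2)}\dpu x_{(1)}\ot{}^{x_{(2)}\cdot y_{(1)}}y_{(3)}=y_{(1)}\dpu x_{(2)}\ot{}^{x_{(1)}\cdot y_{(2)}}y_{(3)}=y_{(1)}\dpu x_{(2)}\ot y_{(2)}\dpu x_{(1)}.
\]
The left side of~\eqref{M1} is
\[
{}^{x_{(1)}}y_{(1)}\ot y_{(5)}\dpu{x_{(2)}}^{y_{(2)}}\ot{x_{(3)}}^{y_{(3)}}\cdot y_{(4)}={}^{x_{(1)}}y_{(1)}\ot{}^{x_{(2)}}y_{(2)}\ot x_{(3)},
\]
and, by~\eqref{lateral}, the left side of~\eqref{M2} is $y_{(1)}\dpu x_{(3)}\ot y_{(2)}\dpu x_{(2)}\ot x_{(1)}$, as desired.
\end{proof}

By~\eqref{lateral}, a left non-degenerate crossing is bijective if and only if $\delta$ is invertible.

\subsection{Solutions and Hopf \texorpdfstring{$q$}{q}-braces}

A \emph{set-theoretic type solution}, or simply a \emph{solution}, is a coalgebra $X$ with a crossing $s\colon X^2\to X^2$ such that $s_{12}s_{23}s_{12}=s_{23}s_{12}s_{23}$. A \emph{morphism} $(X,s)\to(L,r)$ is a coalgebra morphism $f$ such that $(f\ot f)s=r(f\ot f)$. By \cite[Theorem~4.8 and Corollary~4.12]{GGV}, the assignment $s\mapsto(X,\cdot,\dpu)$ is a bijection between left non-degenerate solutions and \emph{$q$-cycle coalgebras}. Of the three axioms of a $q$-cycle coalgebra we will use
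\begin{align}
(x\cdot y_{(1)})\dpu(z\cdot y_{(2)})&=(x\dpu z_{(2)})\cdot(y\dpu z_{(1)}),\label{Q2}\\
(x\dpu y_{(1)})\dpu(z\dpu y_{(2)})&=(x\dpu z_{(2)})\dpu(y\cdot z_{(1)}).\label{Q3}
\end{align}
The $q$-cycle coalgebra is \emph{regular} if $s$ is bijective. By~\eqref{inversa}, a coalgebra morphism between left non-degenerate solutions is a morphism of solutions if and only if it preserves $\cdot$ and $\dpu$.

\begin{definition}
Let $H$ be an algebra and let $M$ be a vector space. A map $t\colon M\ot H\to H\ot M$ is \emph{right multiplicative} if
\[
t(M\ot\mu)=(\mu\ot M)(H\ot t)(t\ot H)\qquad\text{and}\qquad t(m\ot1)=1\ot m.
\]
\emph{Left multiplicative} maps $H\ot M\to M\ot H$ are defined by the mirror image of these conditions.
\end{definition}

\begin{remark}\label{modulos}
A map $t$ is right multiplicative if and only if $(h\ot m)l\coloneqq h\,t(m\ot l)$ defines a right $H$-module structure on the free left $H$-module $H\ot M$. If $t_M$ and $t_N$ are right multiplicative, then so is $(t_M\ot N)(M\ot t_N)$. The inverse of a bijective left multiplicative map is right multiplicative.
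\end{remark}

A \emph{weak braiding operator} is a solution $(H,r)$ such that $H$ is a Hopf algebra and $r$ is left and right multiplicative. It is a \emph{braiding operator} if $\mu r=\mu$. Morphisms are required to be Hopf algebra morphisms. These two categories are isomorphic to those of \emph{Hopf $q$-braces} and \emph{Hopf skew-braces}, respectively (\cite[Remarks~5.19 and~6.5]{GGV}), and we use the names interchangeably. The actions of a weak braiding operator are algebra morphisms. So $r$ is non-degenerate, with $\bar\lambda=\lambda S$ and $\bar\rho=\rho S$.

\subsection{Free Hopf algebras}

Let $X$ be a coalgebra and let $I$ be $\N$ or $\Z$. Set $X_n\coloneqq X$ for $n$ even and $X_n\coloneqq X^{\cop}$ for $n$ odd.

\begin{definition}
An \emph{$I$-tower} in an algebra $E$ is a family $(f_n\colon X\to E)_{n\in I}$ such that $f_{n+1}$ is the inverse of $f_n$ in $\Hom(X_n,E)$, for all $n\in I$. We say that $f_0$ \emph{starts} the tower.
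\end{definition}

A tower is determined by any of its terms. Let $F_I(X)$ be the algebra generated by a universal $I$-tower $(i_n)$, so that algebra morphisms $F_I(X)\to E$ correspond to $I$-towers in $E$. It is a Hopf algebra, in which the maps $i_n\colon X_n\to F_I(X)$ are coalgebra morphisms and $Si_n=i_{n+1}$. Every coalgebra morphism from $X$ to a Hopf algebra (with bijective antipode, if $I=\Z$) extends uniquely to a Hopf algebra morphism on $F_I(X)$. Thus $F_{\N}(X)$ is the free Hopf algebra over $X$ (\cite{T}), and $F_{\Z}(X)$ is the free Hopf algebra with bijective antipode over $X$ (\cite{Sch}). Note that $F_I(X^{\cop})=F_I(X)^{\op\,\cop}$.

For each $\xi\in X^*$, the maps $\epsilon+(-1)^ne\xi$ form a tower in $k[e]/(e^2)$. Hence $i_0$ is injective, and we regard $X$ as a subcoalgebra of $F_I(X)$.

\section{The diagonal maps}\label{sec:diagonal}

In this section we prove that a non-degenerate solution has a canonical coalgebra automorphism $\theta$, which provides all the terms of the towers that we will need.

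\begin{definition}
A \emph{representation} of a solution $(X,s)$ in an algebra $E$ is a map $f\colon X\to E$ such that $\mu(f\ot f)s=\mu(f\ot f)$.
\end{definition}

Applying $X\ot\epsilon\ot\epsilon$ and $\epsilon\ot\epsilon\ot X$ to the braid equation, we see that $\lambda$ and $\rho$ are representations. An invertible representation of $s$ in $E$ is also an invertible representation of $s'$ in $E^{\op}$, with the same inverse.

\begin{definition}
The \emph{diagonal maps} of a left non-degenerate solution $(X,s)$ are the endomorphisms of $X$ given by
\[
U(x)\coloneqq x_{(1)}\cdot x_{(2)}\qquad\text{and}\qquad V(x)\coloneqq x_{(2)}\dpu x_{(1)}=\delta(x_{(1)})(x_{(2)}).
\]
If $s$ is non-degenerate, we let $U'$ and $V'$ denote the diagonal maps of $s'$. In particular, $U'(x)=x_{(2)}*x_{(1)}=\bar\lambda(x_{(1)})(x_{(2)})$.
\end{definition}

The diagonal maps preserve the counit, but in general they are not coalgebra morphisms.

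\begin{lemma}\label{diag1}
Let $(X,s)$ be a left non-degenerate solution. For all $x,y\in X$ we have:
\begin{enumerate}
\item $V\lambda(y)=\delta(y)V$,
\item $V(x^y)=V(x_{(2)})^{{}^{x_{(1)}}y}$,
\item $\bar f(V(x_{(2)}))\,f(x_{(1)}\cdot x_{(3)})=\epsilon(x)1$, for each invertible representation $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
1)\enspace By~\eqref{coprod} and~\eqref{Q3},
\[
V(x\dpu y)=(x_{(2)}\dpu y_{(1)})\dpu(x_{(1)}\dpu y_{(2)})=(x_{(3)}\dpu x_{(2)})\dpu(y\cdot x_{(1)})=V(x_{(2)})\dpu(y\cdot x_{(1)}).
\]
Hence, by~\eqref{inversa}, we have $V({}^yx)=V(x_{(2)}\dpu y^{x_{(1)}})=V(x_{(3)})\dpu(y^{x_{(1)}}\cdot x_{(2)})=V(x)\dpu y$.

\smallskip

\noindent 2)\enspace In the same way, \eqref{Q2} gives $V(x\cdot y)=V(x_{(2)})\cdot(y\dpu x_{(1)})$. Since $G_s$ is bijective, it suffices to compare both sides of item~2) at $x\cdot y_{(1)}\ot y_{(2)}$. The left side gives $\epsilon(y)V(x)$, and the right side gives
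\[
V(x_{(2)}\cdot y_{(1)})^{y_{(2)}\dpu x_{(1)}}=\bigl(V(x_{(3)})\cdot(y_{(1)}\dpu x_{(2)})\bigr)^{y_{(2)}\dpu x_{(1)}}=\epsilon(y)V(x),
\]
where the last equality holds by~\eqref{coprod} and~\eqref{inversa}.

\smallskip

\noindent 3)\enspace By~\eqref{lateral}, we have $f(x\cdot y_{(1)})f(y_{(2)})=f(y\dpu x_{(2)})f(x_{(1)})$. Therefore
\[
\bar f(y_{(1)}\dpu x_{(2)})f(x_{(1)}\cdot y_{(2)})=\bar f(y_{(1)}\dpu x_{(3)})f(y_{(2)}\dpu x_{(2)})f(x_{(1)})\bar f(y_{(3)})=f(x)\bar f(y).
\]
Now replace $x\ot y$ by $x_{(1)}\ot x_{(2)}$.
\end{proof}

\begin{lemma}\label{diag2}
Let $(X,s)$ be a non-degenerate solution. Then $U'V=UV'=\ide$. Moreover, each invertible representation $f\colon X\to E$ is also invertible in $\Hom(X^{\cop},E)$, with inverse $\bar fVV'$.
\end{lemma}

\begin{proof}
Using~\eqref{coprod}, then~\eqref{intercambio}, and then Lemma~\ref{diag1}(3) for $\lambda$, we obtain
\begin{align*}
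V(x)_{(2)}\ot V(x)_{(3)}*V(x)_{(1)}&=x_{(5)}\dpu x_{(2)}\ot\bar\lambda(x_{(4)}\dpu x_{(3)})\lambda(x_{(1)}\cdot x_{(6)})(x_{(7)})\\
&=x_{(6)}\dpu x_{(1)}\ot\bar\lambda(x_{(4)}\dpu x_{(3)})\lambda(x_{(2)}\cdot x_{(5)})(x_{(7)})\\
&=V(x_{(1)})\ot x_{(2)}.
\end{align*}
Applying $\epsilon\ot X$, we get $U'V=\ide$. The mirror images of these two facts are $UV'=\ide$ and
\[
z_{(2)}\ot z_{(1)}\cdot z_{(3)}=V'(x_{(2)})\ot x_{(1)},\qquad\text{where $z\coloneqq V'(x)$.}
\]
So, by Lemma~\ref{diag1}(3),
\[
\bar f(VV'(x_{(2)}))f(x_{(1)})=\bar f(V(z_{(2)}))f(z_{(1)}\cdot z_{(3)})=\epsilon(x)1.
\]
Thus $\bar fVV'$ is a left inverse of $f$ in $\Hom(X^{\cop},E)$. The mirror image of this assertion says that $\bar fV'V$ is a right inverse, which finishes the proof.
\end{proof}

\begin{theorem}\label{theta}
Let $(X,s)$ be a non-degenerate solution. The following assertions hold:
\begin{enumerate}
\item $U$ and $V$ are bijective, with inverses $V'$ and $U'$, respectively.
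\item $\delta$ is an invertible representation. In particular, $s$ is bijective.
\item $\theta\coloneqq UV^{-1}$ is a coalgebra automorphism of $X$.
\item Each invertible representation $f$ starts a $\Z$-tower, given by $f_{2n}=f\theta^n$ and $f_{2n+1}=\bar f\theta^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
1)\enspace Let $g$ be the inverse of $\lambda$ in $\Hom(X^{\cop},\End(X))$, given by Lemma~\ref{diag2}, and set $\beta(x)\coloneqq U\,g(x)\,V'\in\End(X)$. The mirror image of Lemma~\ref{diag1}(2) reads $V'({}^xy)=\lambda(x^{y_{(2)}})(V'(y_{(1)}))$. Hence
\[
\beta({x_{(2)}}^{y_{(2)}})({}^{x_{(1)}}y_{(1)})=U\,g({x_{(2)}}^{y_{(3)}})\,\lambda({x_{(1)}}^{y_{(2)}})\,V'(y_{(1)})=\epsilon(x)UV'(y)=\epsilon(x)y.
\]
Evaluating this at $x\cdot y_{(1)}\ot y_{(2)}$ and using~\eqref{lateral}, we obtain $\beta(x_{(1)})\delta(x_{(2)})=\epsilon(x)\ide$. So, by Lemma~\ref{diag1}(1),
\[
\beta(x)V=\beta(x_{(1)})V\lambda(x_{(2)})\bar\lambda(x_{(3)})=\beta(x_{(1)})\delta(x_{(2)})V\bar\lambda(x_{(3)})=V\bar\lambda(x).
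\]
Consequently,
\[
x=\beta(x_{(1)})\delta(x_{(2)})(x_{(3)})=\beta(x_{(1)})V(x_{(2)})=V\bar\lambda(x_{(1)})(x_{(2)})=VU'(x).
\]
The mirror image of this is $V'U=\ide$. Item~1) now follows from Lemma~\ref{diag2}.

\smallskip

\noindent 2)\enspace This is true because $\delta(y)=V\lambda(y)V^{-1}$.

\smallskip

\noindent 3)\enspace Clearly $\theta$ preserves the counit. By~\eqref{coprod} and~\eqref{intercambio},
\[
\Delta U(x)=x_{(1)}\cdot x_{(3)}\ot U(x_{(2)}),\qquad\Delta V(x)=V(x_{(2)})\ot x_{(3)}\dpu x_{(1)}
\]
and $U(x_{(2)})\ot x_{(3)}\dpu x_{(1)}=x_{(1)}\cdot x_{(3)}\ot V(x_{(2)})$. Therefore
\[
(\theta\ot\theta)\Delta V(x)=(X\ot\theta)\bigl(x_{(1)}\cdot x_{(3)}\ot V(x_{(2)})\bigr)=\Delta U(x)=\Delta\theta V(x).
\]

\smallskip

\noindent 4)\enspace By item~1), we have $VV'=\theta^{-1}$. So, by Lemma~\ref{diag2}, the inverse of $f$ is $\bar f$ in $\Hom(X,E)$ and $\bar f\theta^{-1}$ in $\Hom(X^{\cop},E)$. Now compose with the coalgebra morphism $\theta^n$.
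\end{proof}

\begin{corollary}\label{criterio}
Let $s$ be a bijective left non-degenerate solution on $X$. Then $s$ is non-degenerate if and only if $V$ is bijective. This is always the case if $X$ is finite dimensional.
\end{corollary}

\begin{proof}
We know that $\delta$ is invertible. If $V$ is bijective, then $\lambda(y)=V^{-1}\delta(y)V$, and so $\lambda$ is invertible. The converse is Theorem~\ref{theta}(1). Assume that $X$ is finite dimensional, and let $E$ be the algebra of endomorphisms of $X$ that leave $V(X)$ invariant. By Lemma~\ref{diag1}(1), the map $\delta$ belongs to the subalgebra $\Hom(X,E)$ of the finite dimensional algebra $\Hom(X,\End(X))$. Hence $\bar\delta$ belongs to it too, and $x=\bar\delta(x_{(1)})V(x_{(2)})\in V(X)$ for all $x$. Thus $V$ is surjective, and so it is bijective.
\end{proof}

\begin{corollary}\label{antipoda}
The antipode of every Hopf skew-brace $(H,r)$ is bijective, and $S^2=UV^{-1}$.
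\end{corollary}

\begin{proof}
The solution $r$ is non-degenerate and, since $\mu r=\mu$, the identity of $H$ is an invertible representation. It starts the $\N$-tower $(S^n)$. By Theorem~\ref{theta}(4) and the uniqueness of towers, $S^2=\theta$.
\end{proof}

\begin{remark}
By \cite[Theorems~6.23 and~6.34, Remark~6.32]{GGV}, Hopf skew-braces with bijective antipode are equivalent to linear $q$-cycle coalgebras, to GV-Hopf skew-braces, to bijective $1$-cocycles and to Yetter--Drinfeld braces whose underlying Hopf algebra has bijective antipode. By Corollary~\ref{antipoda}, these equivalences cover all Hopf skew-braces and all Yetter--Drinfeld braces.
\end{remark}

\section{Crossings with a free Hopf algebra}

In this section $X$ is an arbitrary coalgebra, $I$ is $\N$ or $\Z$, and $F\coloneqq F_I(X)$. We will use the following three results together with their mirror images, which concern left modules and left multiplicative maps.

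\begin{lemma}\label{epi}
A map $\varphi\colon M\to N$ between right $F$-modules that commutes with the action of $X$ is $F$-linear.
\end{lemma}

\begin{proof}
The action of $F$ on $M\oplus N$ and its conjugate by $(m,n)\mapsto(m,n+\varphi(m))$ are algebra morphisms that agree on $X$. Since a tower is determined by its $0$-th term, they are equal.
\end{proof}

\begin{lemma}\label{propagacion}
Let $\psi\colon F\to L$ be an algebra morphism, let $t_M\colon M\ot F\to F\ot M$ and $t_N\colon N\ot L\to L\ot N$ be right multiplicative maps, and let $\varphi\colon M\to N$ be a map. If the equality $(\psi\ot\varphi)t_M=t_N(\varphi\ot\psi)$ holds on $M\ot X$, then it holds on $M\ot F$.
\end{lemma}

\begin{proof}
By Remark~\ref{modulos}, both $F\ot M$ and $L\ot N$ are right $F$-modules, the second one via $\psi$. The hypothesis says that $\psi\ot\varphi$ commutes with the action of $X$. By Lemma~\ref{epi} it is $F$-linear, and it suffices to evaluate it at $(1\ot m)h$, for $h\in F$.
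\end{proof}

Unless otherwise stated, we apply Lemma~\ref{propagacion} with $\psi=\ide_F$.

\begin{proposition}\label{extension}
Let $t\colon C\ot X\to X\ot C$ be a crossing whose right action starts an $I$-tower $(\rho_n)$. Then $t$ extends to a unique right multiplicative map $C\ot F\to F\ot C$, and this map is a crossing.
\end{proposition}

\begin{proof}
We recursively define crossings $t_n\colon C\ot X_n\to X_n\ot C$, with right action $\rho_n$. We set $t_0\coloneqq t$ and $t_{n+1}\coloneqq t_n^\flat$, for $n\ge0$. If $I=\Z$ and $n\le0$, then $\tilde t_n$ is a left non-degenerate crossing of $C^{\cop}$ and $X_{n-1}$, because $\rho_n$ has inverse $\rho_{n-1}$ over $X_{n-1}$. In this case we define $t_{n-1}$ by $\tilde t_{n-1}=(\tilde t_n)^\flat$.

Let $E$ be the opposite of the algebra of endomorphisms of the left $F$-module $F\ot C$. Define $\phi_n\colon X\to E$ by
\[
(1\ot x)\phi_n(y)\coloneqq(i_n\ot C)\,t_n(x\ot y).
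\]
Let $n\ge0$, and compute coproducts and operations with respect to $t_n$. By~\eqref{M1} and~\eqref{M2},
\begin{align*}
(1\ot x)\phi_n(y_{(1)})\phi_{n+1}(y_{(2)})&=\mu(i_n\ot i_{n+1})\Delta({}^{x_{(1)}}y)\ot x_{(2)}=\epsilon(y)1\ot x,\\
(1\ot x)\phi_{n+1}(y_{(1)})\phi_n(y_{(2)})&=\mu(i_{n+1}\ot i_n)\Delta(y\dpu x_{(2)})\ot x_{(1)}=\epsilon(y)1\ot x.
\end{align*}
So $\phi_{n+1}$ is the inverse of $\phi_n$ in $\Hom(X_n,E)$. For $I=\Z$ and $n\le0$, the same computation with $\tilde t_n$ shows that $\phi_{n-1}$ is the inverse of $\phi_n$ in $\Hom(X_{n-1},E)$. Thus $(\phi_n)$ is an $I$-tower, and it defines an algebra morphism $F\to E$. By Remark~\ref{modulos}, this is the same as a right multiplicative extension of $t$. The extension is unique by Lemma~\ref{propagacion}.

Finally, $F$ is spanned by the images of the coalgebra morphisms $X_{n_1}\ot\cdots\ot X_{n_m}\to F$ given by multiplication. On each of them the extension is induced by successive applications of the crossings $t_{n_j}$. Hence it is a coalgebra morphism.
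\end{proof}

\section{The universal Hopf \texorpdfstring{$q$}{q}-brace and the structure Hopf algebra}

We can now prove our main result.

\begin{theorem}\label{principal}
Let $(X,s)$ be a non-degenerate solution, let $I$ be $\N$ or $\Z$, and let $F\coloneqq F_I(X)$. The following assertions hold:
\begin{enumerate}
\item There is a unique weak braiding operator $\hat s$ on $F$ that extends $s$.
\item $\hat s$ restricts to bijections $F\ot X\to X\ot F$ and $X\ot F\to F\ot X$.
\item Let $(L,r)$ be a Hopf $q$-brace, with bijective antipode if $I=\Z$. Each morphism of solutions $(X,s)\to(L,r)$ extends to a unique morphism of Hopf $q$-braces $(F,\hat s)\to(L,r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We divide the proof into five steps.

\smallskip

\noindent\emph{Step 1: extension in the first variable.}\enspace By Theorem~\ref{theta}, the left actions $\lambda$ and $\delta$, of $s$ and $s^\flat$, start $I$-towers. So they extend to algebra morphisms $F\to\End(X)$, which we denote by the same letters. By the mirror image of Proposition~\ref{extension}, the crossings $s$ and $s^\flat$ extend to left multiplicative crossings
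\[
a\colon F\ot X\to X\ot F\qquad\text{and}\qquad b\colon F\ot X^{\cop}\to X^{\cop}\ot F.
\]
Their left actions are algebra morphisms, so they are $\lambda$ and $\delta$. We write $h^y$ and $h\cdot y$ for their right actions. The maps $h\ot y\mapsto\lambda(h_{(1)})(y)\ot h_{(2)}$ and $h\ot y\mapsto\delta(h_{(2)})(y)\ot h_{(1)}$ are left multiplicative. Hence, by~\eqref{M1}, \eqref{M2} and Lemma~\ref{propagacion} with $\varphi=\Delta$, for all $h\in F$ and $y\in X$ we have
\begin{align*}
(X\ot b)(a\ot X)(h\ot y_{(1)}\ot y_{(2)})&=\Delta\bigl(\lambda(h_{(1)})(y)\bigr)\ot h_{(2)},\\
(X\ot a)(b\ot X)(h\ot y_{(1)}\ot y_{(2)})&=\Delta\bigl(\delta(h_{(2)})(y)\bigr)\ot h_{(1)}.
\end{align*}
Applying $\epsilon\ot\epsilon\ot F$, we get $h^{y_{(1)}}\cdot y_{(2)}=(h\cdot y_{(1)})^{y_{(2)}}=\epsilon(y)h$. So $a$ is left non-degenerate. Applying $\epsilon\ot X\ot F$ to the second equality, we get
\[
a(h\cdot y_{(1)}\ot y_{(2)})=\delta(h_{(2)})(y)\ot h_{(1)}.
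\]
Since $\delta\colon F\to\End(X)$ has inverse $\delta S$, it follows that $a$ is bijective.

\smallskip

\noindent\emph{Step 2: extension in the second variable.}\enspace By the braid equation and Lemma~\ref{propagacion} with $\varphi=s$,
\begin{equation}\label{FXX}
(s\ot F)(X\ot a)(a\ot X)=(X\ot a)(a\ot X)(F\ot s).
\end{equation}
Applying $\epsilon\ot\epsilon\ot F$, we see that the right action $X\to\End(F)^{\op}$ of $a$ is a representation of $(X,s)$. It is invertible by Step~1, and so it starts an $I$-tower, by Theorem~\ref{theta}. By Proposition~\ref{extension}, the crossing $a$ extends to a right multiplicative crossing $\hat s\colon F^2\to F^2$.

Since $a$ is left multiplicative, the equalities
\[
(F\ot\mu)\hat s_{12}\hat s_{23}=\hat s(\mu\ot F)\qquad\text{and}\qquad\hat s(1\ot h)=h\ot1
\]
hold when the last variable is in $X$. By Lemma~\ref{propagacion}, with $\varphi$ equal to $\mu$ and to the unit map, they always hold. So $\hat s$ is also left multiplicative.

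By Theorem~\ref{theta} and Proposition~\ref{extension}, the crossing $s$ also extends to a right multiplicative crossing $c\colon X\ot F\to F\ot X$. By Lemma~\ref{propagacion}, with $\varphi$ the inclusion of $X$ in $F$, this is the restriction of $\hat s$.

\smallskip

\noindent\emph{Step 3: the braid equation.}\enspace The map $a^{-1}$ is right multiplicative and extends $s^{-1}$. On $X^3$, the equality
\[
(F\ot s)(c\ot X)(X\ot a^{-1})=(a^{-1}\ot X)(X\ot c)(s\ot F)
\]
reads $s_{23}s_{12}s_{23}^{-1}=s_{12}^{-1}s_{23}s_{12}$, which is true. By Lemma~\ref{propagacion} with $\varphi=s$, it holds on $X\ot X\ot F$. Composing with $a\ot X$ on the left and with $X\ot a$ on the right, we obtain that $\hat s$ satisfies the braid equation on $X\ot F\ot X$. By the mirror image of Lemma~\ref{propagacion} with $\varphi=a$, it satisfies it on $F\ot F\ot X$. By Lemma~\ref{propagacion} with $\varphi=\hat s$, it satisfies it on $F^3$. Thus $\hat s$ is a weak braiding operator.

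\smallskip

\noindent\emph{Step 4: the universal property.}\enspace Let $f\colon(X,s)\to(L,r)$ be a morphism of solutions, and let $\psi\colon F\to L$ be its unique extension to a Hopf algebra morphism. By Lemma~\ref{propagacion} with $\varphi=f$, we have $(\psi\ot f)c=r(f\ot\psi)$. Then, by the mirror image of that lemma with $\varphi=\psi$, we have $(\psi\ot\psi)\hat s=r(\psi\ot\psi)$. This proves item~3). Taking $L=F$ and $f$ the inclusion, we obtain the uniqueness in item~1).

\smallskip

\noindent\emph{Step 5: the restrictions.}\enspace The map $a$ is bijective by Step~1. By uniqueness, the mirror image of $\hat s$ is the extension of $s'$ to $F^{\op\,\cop}=F_I(X^{\cop})$. So Step~1, applied to $s'$, shows that $c$ is bijective.
\end{proof}

\begin{definition}
The \emph{structure Hopf algebra} $G(X,s)$ of a non-degenerate solution is the algebra generated by two copies $X$ and $\bar X$ of the vector space $X$, subject to the relations
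\[
xy=({}^{x_{(1)}}y_{(1)})({x_{(2)}}^{y_{(2)}})\qquad\text{and}\qquad x_{(1)}\overline{x_{(2)}}=\overline{x_{(1)}}x_{(2)}=\epsilon(x)1\qquad(x,y\in X).
\]
We let $\iota\colon X\to G(X,s)$ denote the canonical map. It is the universal invertible representation of $(X,s)$.
\end{definition}

\begin{theorem}\label{estructura}
Let $(X,s)$ be a non-degenerate solution and let $G\coloneqq G(X,s)$. The following assertions hold:
\begin{enumerate}
\item $G$ is a Hopf algebra such that $\iota$ is a coalgebra morphism. Its antipode is bijective, and it is given by $S(x)=\bar x$ and $S(\bar x)=\theta(x)$.
\item There is a unique braiding operator $s_G$ on $G$ such that $\iota$ is a morphism of solutions.
\item Each morphism of solutions from $(X,s)$ to a Hopf skew-brace factors through $\iota$, by means of a unique morphism of Hopf skew-braces.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F\coloneqq F_{\N}(X)$, let $R\coloneqq\mu(\ide-s)(X^2)\subseteq F$, let $J$ be the ideal generated by $R$, and let $\pi\colon F\to F/J$ be the projection. Algebra morphisms $F/J\to E$ correspond to representations that start an $\N$-tower. By Theorem~\ref{theta}(4), these are exactly the invertible representations. Hence $F/J=G$.

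The space $R$ is a coideal, being the image of a difference of coalgebra morphisms. The maps $\pi\mu$ and $\pi\mu s$, from $X^2$ to $G$, coincide. So their inverses $\pi S\mu$ and $\pi S\mu s$ coincide too, which means that $S(R)\subseteq J$. Thus $J$ is a Hopf ideal. The formulas for the antipode follow from Theorem~\ref{theta}(4), applied to $\iota$.

By~\eqref{FXX} and right multiplicativity, $\hat s(F\ot R)\subseteq R\ot F$, and hence $\hat s(F\ot J)\subseteq J\ot F$. Symmetrically, $\hat s(J\ot F)\subseteq F\ot J$. So $\hat s$ induces a weak braiding operator $s_G$ on $G$. We claim that $\pi\mu\hat s=\pi\mu$. Consider $F\ot X$ as a right $F$-module via $\hat s$, as in Remark~\ref{modulos}. The map $\pi\mu\colon F\ot X\to G$ commutes with the action of $X$, by the definition of $J$. By Lemma~\ref{epi} it is $F$-linear, which proves the claim on $X\ot F$. This in turn says that $\pi\mu\colon F^2\to G$ commutes with the left action of $X$ defined by $\hat s$. By the mirror image of Lemma~\ref{epi}, the claim follows. Thus $s_G$ is a braiding operator, and $S$ is bijective by Corollary~\ref{antipoda}.

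Finally, let $f$ be a morphism from $(X,s)$ to a Hopf skew-brace $(L,r)$. Its extension to $F$, given by Theorem~\ref{principal}(3), vanishes on $R$, because $\mu r=\mu$. This proves item~3). The uniqueness in item~2) follows by taking $L=G$ and $f=\iota$.
\end{proof}

The map $\iota$ need not be injective, even for sets (see~\cite{So}). The next corollary extends the result of~\cite{ESS} that it is injective for involutive set-theoretic solutions, and it uses the same affine action.

\begin{corollary}\label{involutiva}
If $(X,s)$ is non-degenerate and $s^2=\ide$, then $\iota$ is injective and $s_G^2=\ide$.
\end{corollary}

\begin{proof}
Define $f\colon X\to\End(X\oplus k)$ by $f(x)(z,\alpha)\coloneqq({}^xz+\alpha x,\,\alpha\epsilon(x))$. Then
\[
f(x)f(y)(z,\alpha)=\bigl(\lambda(x)\lambda(y)(z)+\alpha\,(X\ot\epsilon)(s+\ide)(x\ot y),\ \alpha\epsilon(x)\epsilon(y)\bigr).
\]
Since $(s+\ide)s=s+\ide$, the map $f$ is a representation. It is invertible, because it is triangular with invertible diagonal entries $\lambda$ and $\epsilon$. So $f$ factors through $\iota$. Since $f$ is injective, so is $\iota$. Moreover, $s_G^{-1}$ is a braiding operator for which $\iota$ is a morphism of solutions. By uniqueness, $s_G^{-1}=s_G$.
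\end{proof}

We now compare our hypothesis with that of~\cite{GGV}. In our terminology, \cite[Definitions~3.1 and~3.6]{GGV} read as follows. The $q$-cycle coalgebra of a bijective left non-degenerate solution $s$ is \emph{strongly regular} if $\rho$ and $\delta$ start $\Z$-towers. It is \emph{very strongly regular} if, in addition, $(s')^{-1}$ is left non-degenerate, its maps $\rho$ and $\delta$ also start $\Z$-towers, and the terms of these four towers satisfy four $\Z$-indexed families of identities of the same shape as~\eqref{cruce} and~\eqref{intercambio}. By~\eqref{lateral}, the inverse of $\delta$ is the right action of $s^{-1}$. So the four towers contain, respectively, the right action of $s$, the right action of $s^{-1}$, the left action of $s^{-1}$ and the left action of $s$. By \cite[Proposition~5.35]{GGV}, every Hopf $q$-brace with bijective antipode is very strongly regular.

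\begin{theorem}\label{equivalencias}
For a solution $(X,s)$ the following assertions are equivalent:
\begin{enumerate}
\item $s$ is non-degenerate.
\item $s$ is the solution associated with a regular $q$-cycle coalgebra in which $V$ is bijective.
\item $s$ is the solution associated with a very strongly regular $q$-cycle coalgebra.
\item $s$ is the restriction of a weak braiding operator, on a Hopf algebra $H$, to a subcoalgebra that is stable under both actions of $H$.
\end{enumerate}
In particular, every finite dimensional regular $q$-cycle coalgebra is very strongly regular.
\end{theorem}

\begin{proof}
Items~1) and~2) are equivalent by Theorem~\ref{theta} and Corollary~\ref{criterio}. Item~1) implies item~4) by Theorem~\ref{principal}. Conversely, under item~4) the restrictions of $\lambda S$ and $\rho S$ are inverses of the actions of $s$. Item~3) implies item~1), because $\lambda$ is then a term of a $\Z$-tower, and such a term is invertible both over $X$ and over $X^{\cop}$.

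Assume item~1). The Hopf $q$-brace $F\coloneqq F_{\Z}(X)$ is very strongly regular. Each of its four towers contains one of the actions $\omega$ of $\hat s$ or $\hat s^{-1}$. Since $\omega$ is an algebra morphism, the terms of that tower are the maps $\omega S^n$, with $n\in\Z$. By Theorem~\ref{principal}(2), the operators $\omega(h)$, for $h\in F$, leave $X$ invariant. Hence the four towers, and the identities between them, restrict to $X$. This proves item~3). The last assertion follows from Corollary~\ref{criterio}.
\end{proof}

\begin{remark}
By their universal properties, the objects constructed in \cite[Theorem~8.7 and Remark~8.8]{GGV} are $F_{\Z}(X)$ and $G(X,s)$. In particular, the $q$-cycle relations imposed in the proof of that theorem are consequences of the antipode relations.
\end{remark}

\section{Degenerate solutions}

By a \emph{universal Hopf $q$-brace} of an arbitrary solution $(X,s)$ we mean a morphism of solutions from $(X,s)$ to a Hopf $q$-brace, through which every other such morphism factors uniquely. Universal Hopf $q$-braces with bijective antipode and universal Hopf skew-braces are defined in the same way. In this section we show that they always exist in finite dimension, but not in general.

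\begin{theorem}\label{finito}
Let $(X,s)$ be any finite dimensional solution. There is a surjective morphism onto a non-degenerate solution $(X_{\nd},s_{\nd})$, through which every morphism from $(X,s)$ to a non-degenerate solution factors. Consequently, $F_{\N}(X_{\nd})$, $F_{\Z}(X_{\nd})$ and $G(X_{\nd},s_{\nd})$ are, respectively, the universal Hopf $q$-brace, the universal Hopf $q$-brace with bijective antipode and the universal Hopf skew-brace of $(X,s)$.
\end{theorem}

\begin{proof}
Let $f$ be a morphism from $(X,s)$ to a non-degenerate solution $(L,r)$. The maps $G_r$ and $G_{r'}$ restrict to injective endomorphisms of the finite dimensional space $f(X)^2$. So the solution $f(X)$ is non-degenerate. Thus it suffices to prove that $(X,s)$ has a largest non-degenerate quotient.

Let $A\coloneqq X^*$, and let $\sigma\coloneqq s^*$, which is an algebra endomorphism of $A\ot A$. The quotients of $(X,s)$ correspond to the subalgebras $B\subseteq A$ such that $\sigma(B\ot B)\subseteq B\ot B$. The transpose of $G_s$ is $\alpha\ot\beta\mapsto\sigma(1\ot\alpha)(1\ot\beta)$. Hence the quotient $B^*$ is left non-degenerate if and only if
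\[
B\ot1\subseteq W_B\coloneqq\operatorname{span}\{\sigma(1\ot\beta)(1\ot\gamma):\beta,\gamma\in B\}.
\]
Let $B$ be the subalgebra generated by all the subalgebras $B_j$ that correspond to non-degenerate quotients. The spaces $B_j\ot1$ and $1\ot B_j$ generate $B\ot B$, so $\sigma(B\ot B)\subseteq B\ot B$. If $\alpha\ot1=\sum_i\sigma(1\ot\beta_i)(1\ot\gamma_i)\in W_B$ and $\alpha'\ot1\in W_B$, then
\[
\alpha\alpha'\ot1=\sum_i\sigma(1\ot\beta_i)(\alpha'\ot1)(1\ot\gamma_i)\in W_B.
\]
Thus $\{\alpha\in B:\alpha\ot1\in W_B\}$ is a subalgebra that contains every $B_j$, and so it is $B$. Hence $X_{\nd}\coloneqq B^*$ is left non-degenerate. By the same argument for $s'$, it is right non-degenerate. The last assertion follows from Theorems~\ref{principal} and~\ref{estructura}, since Hopf $q$-braces are non-degenerate solutions.
\end{proof}

For the counterexample we twist a set-theoretic solution that comes from a commutative radical ring, as in~\cite{R2}. Let $Y$ be the set of rational functions $y\in\mathbb{Q}(u)$ such that $y/u$ takes the value $1$ at $u=0$. Let $Y_+$ be the set of those $y\in Y$ that take a finite positive value at $u=1$, and let $v(y)$ be the order of vanishing of $y$ at $u=1$. For $x,y\in Y$ we set
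\[
{}^xy\coloneqq\frac{y}{1+x+xy},\qquad x^y\coloneqq x(1+y)\qquad\text{and}\qquad\nu(x,y)\coloneqq v(x^y/y).
\]
Let $M$ be the coalgebra with basis $e_{00}$, $e_{01}$, $e_{11}$, in which $e_{00}$ and $e_{11}$ are group-like and $\Delta(e_{01})=e_{00}\ot e_{01}+e_{01}\ot e_{11}$. Let $L\coloneqq kY\ot M$, and write $xe_{ij}$ for $x\ot e_{ij}$. For $\zeta\in k^\times$ define $s_\zeta\colon L^2\to L^2$ by
\[
s_\zeta(xe_{ij}\ot ye_{mn})\coloneqq\zeta^{(im-jn)\nu(x,y)}\,({}^xy)e_{mn}\ot(x^y)e_{ij}.
\]

\begin{lemma}\label{familia}
Each $s_\zeta$ is an involutive non-degenerate solution. All the $s_\zeta$ restrict to the same involutive left non-degenerate solution $s$ on $X\coloneqq kY_+\ot M$.
\end{lemma}

\begin{proof}
The map $s_\zeta$ is a coalgebra morphism, since the exponent $im-jn$ is additive along the comultiplication of $M\ot M$. We have
\[
({}^xy)(1+x^y)=y\qquad\text{and}\qquad(1+{}^xy)(1+x^y)=(1+x)(1+y).
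\]
Hence, in the coordinates $(x(1+y),y)$ on $Y\times Y$, the map $(x,y)\mapsto({}^xy,x^y)$ is the flip. It changes the sign of $\nu$, and so $s_\zeta^2=\ide$. Similarly, in the coordinates
\[
(a_1,a_2,a_3)\coloneqq\bigl(x(1+y)(1+z),\ y(1+z),\ z\bigr)
\]
on $Y\times Y\times Y$, applying that map in positions $p$ and $p+1$ interchanges $a_p$ and $a_{p+1}$, and the corresponding value of $\nu$ is $v(a_p/a_{p+1})$. Therefore both sides of the braid equation send $xe_{i_1j_1}\ot ye_{i_2j_2}\ot ze_{i_3j_3}$ to the same basis vector, multiplied by
\[
\prod_{p<q}\zeta^{(i_pi_q-j_pj_q)v(a_p/a_q)}.
\]
So $s_\zeta$ is a solution. Its actions are
\begin{equation}\label{acciones}
\begin{aligned}
\lambda(xe_{ij})(ye_{mn})&=\epsilon(e_{ij})\,\zeta^{i(m-n)\nu(x,y)}\,({}^xy)e_{mn},\\
\rho(ye_{mn})(xe_{ij})&=\epsilon(e_{mn})\,\zeta^{(i-j)m\nu(x,y)}\,(x^y)e_{ij}.
\end{aligned}
\end{equation}
The map $x\mapsto x^y$ is a bijection of $Y$. So is $y\mapsto{}^xy$, with inverse $w\mapsto w(1+x)/(1-xw)$. Thus $\lambda$ and $\rho$ vanish on $kY\ot e_{01}$ and take bijective values at the group-like elements, which implies that they are invertible.

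Finally, $Y_+$ is closed under both operations, $\nu$ vanishes on $Y_+\times Y_+$, and $x\mapsto x^y$ is a bijection of $Y_+$ for each $y\in Y_+$. This proves the last assertion.
\end{proof}

\begin{theorem}\label{contraejemplo}
Assume that $k$ has more than two elements. The regular $q$-cycle coalgebra associated with the solution $(X,s)$ of Lemma~\ref{familia} embeds in a Hopf skew-brace, but it has no universal Hopf $q$-brace, no universal Hopf $q$-brace with bijective antipode, and no universal Hopf skew-brace.
\end{theorem}

\begin{proof}
Fix $\zeta\in k\setminus\{0,1\}$. For $\xi\in\{1,\zeta\}$, let $G_\xi\coloneqq G(L,s_\xi)$. This is a Hopf skew-brace with bijective antipode and, by Corollary~\ref{involutiva}, it contains $(L,s_\xi)$, and hence $(X,s)$. If one of the three universal objects existed, then we would have a Hopf $q$-brace $H$, a morphism of solutions $\kappa\colon X\to H$, and morphisms of Hopf $q$-braces $f_\xi\colon H\to G_\xi$ such that $f_\xi\kappa$ is the inclusion, for both values of $\xi$. We will show that this is impossible.

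The element $g\coloneqq\kappa(ue_{00})$ is group-like. So $\gamma(m)\coloneqq\lambda(g^{-1})(\kappa(um))$ defines a coalgebra morphism $\gamma\colon M\to H$. Let $z\coloneqq u/(1-u)\in Y$. Then ${}^uz=u$ and so, by~\eqref{acciones}, we have $\lambda(ue_{00})(zm)=um$ in both $G_1$ and $G_\zeta$. Consequently,
\[
f_1\gamma(m)=zm\qquad\text{and}\qquad f_\zeta\gamma(m)=zm\qquad\text{for all $m\in M$.}
\]
Note that $\nu(z,u)=v\bigl((1+u)/(1-u)\bigr)=-1$. Let $h\coloneqq\gamma(e_{01})$ and $l\coloneqq\kappa(ue_{01})$. By~\eqref{cruce}, in $H\ot H$ we have
\[
{}^{h_{(1)}}l_{(1)}\ot{h_{(2)}}^{l_{(2)}}={}^{h_{(2)}}l_{(2)}\ot{h_{(1)}}^{l_{(1)}}.
\]
Apply $f_\zeta\ot f_1$. By~\eqref{acciones}, only one term survives on each side, and we obtain
\[
\lambda(ze_{00})(ue_{01})\ot\rho(ue_{11})(ze_{01})=\lambda(ze_{11})(ue_{01})\ot\rho(ue_{00})(ze_{01}),
\]
where $\lambda$ is the left action of $s_\zeta$ and $\rho$ is the right action of $s_1$. The left side is the nonzero element $w\coloneqq({}^zu)e_{01}\ot(z^u)e_{01}$, while the right side is $\zeta w$. This contradicts $\zeta\ne1$.
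\end{proof}

\end{document}
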